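\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}
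\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{im}

\title[Birational Hilbert schemes without monodromy]{Birationality of Hilbert schemes of points on K3 surfaces without monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the Meachan--Mongardi--Yoshioka criterion for two Hilbert schemes of points on K3 surfaces of Picard rank one to be birational. An Euler characteristic on $\bbP^1\times\bbP^1$ and a dimension count for zero-cycles replace the hyperk\"ahler Torelli theorem, the computation of the monodromy group and the classification of walls.
\end{abstract}

\maketitle

\section*{Introduction}

A derived equivalence between K3 surfaces $X$ and $Y$ induces one between their Hilbert schemes $X^{[n]}$ and $Y^{[n]}$ \cite{Plo}, but the latter need not be birational \cite{MMY,Oka}. In Picard rank one, Meachan, Mongardi and Yoshioka \cite[Theorem 2.2]{MMY} showed that birationality is decided by a Pell equation. This article proves their theorem, restated as Theorem \ref{thm:main}, without the hyperk\"ahler machinery from which it was deduced.

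\subsection*{Various routes to the criterion}

All K3 surfaces are complex and projective, and $\D(X)$ is the bounded derived category of coherent sheaves. We give $\HH^*(X,\bbZ)$ the Mukai pairing
\[\big((r,D,x),(r',D',x')\big)=D\cdot D'-rx'-r'x\]
and write $N$ for its algebraic part. Put $m=n-1$ and $v=(1,0,-m)$, so that $v^2=2m$. We call $w\in N$ a \emph{Hilbert--Chow vector} if $w^2=0$ and $(v,w)=1$. The basic example is $w_0=(0,0,-1)$. Apart from some arithmetic, the criterion says:
\begin{equation}\tag{$*$}\label{star}
X^{[n]}\text{ and }Y^{[n]}\text{ are birational}\iff Y\simeq M_X(w)\text{ for a Hilbert--Chow vector }w.
\end{equation}

In \cite{MMY}, and in the refinement by Beri and Cattaneo \cite{BC}, the geometry is supplied by Markman's birational Torelli theorem \cite[Corollary 9.9]{Mar11}. This contains \eqref{star} as a special case, and it rests on Verbitsky's global Torelli theorem \cite{Ver} and on the computation of the monodromy group \cite{Mar08,Mar10}. Bayer and Macr\`i \cite[Corollary 1.3]{BM} avoid Verbitsky's theorem. They obtain $\Leftarrow$ from a classification of all walls in the space of stability conditions \cite[\S\S5--9]{BM}, but still need \cite{Mar10} for $\Rightarrow$. See also \cite{Yos} for recent work on birational maps by wall-crossing.

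We use none of these results. Both implications come from bounding the number $(a,v-a)$ for a suitable $a\in N$.
\begin{enumerate}
\item A birational map carries a general fibre $C\simeq\bbP^1$ of the exceptional divisor of $Y^{[n]}$ into $X^{[n]}$, where its class gives a vector $a$. The groups $\Ext^1$ form a bundle on $C\times C$ which is trivial on the diagonal. Riemann--Roch then gives $(a,v-a)\le2$, and this produces $w$.
\item Given $w$, we deform a stability condition while keeping the kernel of its central charge almost orthogonal to $v$. If a very general ideal sheaf stops being stable, then by Mumford's theorem on zero-cycles it has a factor with $(a,v-a)\le1$. On our path this can only happen at a Hilbert--Chow wall, so no other wall has to be analysed.
\end{enumerate}
The text is longer than the paragraph of \cite{MMY} which quotes \eqref{star}; what it shortens is the proof of \eqref{star}. We rely only on basic facts about K3 surfaces, Hilbert schemes, moduli of complexes and zero-cycles, and on the description of the stability manifold in \cite{Bri,Har}. These are stated where they are used.
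\medskip

\textbf{Attribution}: The plan of joining two stability conditions by a path, and the three numerical types in Lemma \ref{lem:num}, come from \cite{BM}. The bundle in Lemma \ref{lem:curve} is a restriction of the one constructed by Markman \cite{Mar20} on the blow-up of the diagonal, and the vanishing applied to it is the usual one for framed bundles. Exceptional divisors were used to constrain monodromy in \cite{Mon}. Lemma \ref{lem:mumford} is an easy case of the relation between $\Ext^1$ and zero-cycles developed in \cite{OG,Voi15,SYZ}. Proposition \ref{prop:partner} is known \cite[Proposition 2.1]{MMY}, and we reprove it by the lattice gluing method of \cite{Ogu,HLOY}. We have not seen the inequality argument in (i) or the choice of path in (ii) elsewhere.

\section{An example which is Hodge isometric but not birational}

\subsection{Degree Twelve}\label{sec:deg12}
The following example shows what has to be proved, and it is not used later. Let $\Pic(X)=\bbZ H$ with $H^2=12$, and let $Y=M_X(2,H,3)$. By Proposition \ref{prop:partner} and Theorem \ref{thm:main}, $X^{[n]}$ and $Y^{[n]}$ are birational exactly when
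\[2mp^2-3q^2=\pm1\qquad\text{or}\qquad 3mp^2-2q^2=\pm1\]
has a solution. For $n=11$ there is none, as one sees modulo $5$ and modulo $2$.

\begin{ques}
Can second cohomology tell $X^{[11]}$ and $Y^{[11]}$ apart?
\end{ques}

It cannot. For $a=(2,2H,11)$ we have $v^2=20$, $(a,v)=9$ and $a^2=4$, so $v$ and $a$ span a unimodular lattice. It contains the isotropic vector $2a-v=(3,4H,32)$, so its orthogonal complement is $\HH^2(Y,\bbZ)$ by Proposition \ref{prop:partner}. Hence there are Hodge isometries
\[\HH^2(X^{[11]},\bbZ)\simeq v^\perp\simeq\HH^2(Y,\bbZ)\oplus\langle-20\rangle\simeq\HH^2(Y^{[11]},\bbZ).\]
The proof below shows why no birational map induces this isometry: we have $(a,v-a)=5$, whereas a birational map would force $(a,v-a)\le 2$.

\section{The Birationality Criterion}

Let $X$ be a K3 surface with $\Pic(X)=\bbZ H$, where $H$ is ample and $H^2=2d$. We use freely that K3 surfaces with Hodge isometric $\HH^2$ are isomorphic. We also use that the only Hodge isometries of the transcendental lattice $T=H^\perp\subset \HH^2(X,\bbZ)$, which has odd rank, are $\pm1$ \cite[Theorem 7.5.3 and Corollary 3.3.5]{Huy16}.

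For an isotropic $w\in N$ with $(w,N)=\bbZ$, let $M_X(w)$ be the moduli space of stable sheaves with Mukai vector $\pm w$, the sign making the outer entries non-negative. By \cite{Muk87,Orl} it is a K3 surface of Picard rank one, there is a Hodge isometry $\HH^2(M_X(w),\bbZ)\simeq w^\perp/\bbZ w$, and a universal sheaf gives an equivalence $\D(M_X(w))\simeq\D(X)$. If $w$ is a Hilbert--Chow vector then $\langle v,w\rangle$ is unimodular, and so
\begin{equation}\label{eq:H2}
\HH^2(M_X(w),\bbZ)\simeq\langle v,w\rangle^\perp\subset\HH^*(X,\bbZ).
\end{equation}

\begin{prop}\label{prop:partner}
Consider the vectors $(p^2s,pqH,q^2t)$, where $p,q,s,t$ are integers with $s,t>0$, $st=d$ and $\gcd(ps,qt)=1$.
\begin{enumerate}
\item Up to sign, the Hilbert--Chow vectors are those with $p^2sm-q^2t=\pm1$.
\item Two of these vectors have isomorphic moduli spaces if and only if they have the same unordered pair $\{s,t\}$.
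\end{enumerate}
\end{prop}

\begin{proof}
(i) A vector $(r,cH,x)$ is Hilbert--Chow up to sign exactly when $rx=dc^2$ and $rm-x=\pm1$. In that case $r$ and $x$ are coprime, and we may take them non-negative. Put $s=\gcd(r,d)$ and $t=\gcd(x,d)$. Then $st=d$, and $r/s$ and $x/t$ are coprime with product $c^2$. So they are squares $p^2$ and $q^2$, with $pq=c$. The converse is immediate.

(ii) Let $w=(p^2s,pqH,q^2t)$. Choose integers with $ps\alpha-qt\beta=1$ and put
\[\lambda=ps\alpha+qt\beta,\qquad h=(2dp\beta,\lambda H,2dq\alpha).\]
Then $(h,w)=0$ and $h^2=2d$, so $\bbZ h\oplus T$ has index $2d$ in the unimodular lattice $w^\perp/\bbZ w$. Fix $\xi\in\HH^2(X,\bbZ)$ with $\xi\cdot H=1$, and let $\tau=2d\xi-H\in T$. This has order $2d$ in $T/2dT$. The vector $h+\lambda\tau$ is divisible by $2d$, and therefore
\[w^\perp/\bbZ w=(\bbZ h\oplus T)+\bbZ\,\frac{h+\lambda\tau}{2d}.\]
A Hodge isometry between two such lattices is $\pm1$ on $T$ and sends $h$ to $\pm h'$. So one exists if and only if $\lambda\equiv\pm\lambda'\pmod{2d}$.

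The congruences $\lambda\equiv-1\pmod{2s}$ and $\lambda\equiv1\pmod{2t}$ determine $\lambda$ modulo $2d$. Conversely, $s=\gcd(d,\frac{\lambda+1}2)$ and $t=\gcd(d,\frac{\lambda-1}2)$, and changing the sign of $\lambda$ exchanges these two numbers.
\end{proof}

\begin{thm}[{\cite[Theorem 2.2]{MMY}}]\label{thm:main}
Let $X$ and $Y$ be derived equivalent K3 surfaces of Picard rank one, with $H$ and $d$ as above, and let $n\ge1$. The Hilbert schemes $X^{[n]}$ and $Y^{[n]}$ are birational if and only if there are integers $p,q$ and positive integers $s,t$ with $st=d$ such that
\[p^2s(n-1)-q^2t=\pm1\qquad\text{and}\qquad Y\simeq M_X(p^2s,pqH,q^2t).\]
The pair $\{s,t\}$ depends only on $Y$.
\end{thm}

\begin{proof}
The equation implies $\gcd(ps,qt)=1$, so by Proposition \ref{prop:partner} it remains to prove \eqref{star}. If $n=1$ then $v^2=0$, and \eqref{eq:H2} gives $\HH^2(M_X(w),\bbZ)\simeq v^\perp/\bbZ v=\HH^2(X,\bbZ)$. Both sides of \eqref{star} then say that $Y\simeq X$. For $n\ge2$, the two implications are Propositions \ref{prop:onlyif} and \ref{prop:if} below.
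\end{proof}

From now on $n\ge2$. Both implications use the following observation.

\begin{lem}\label{lem:num}
Suppose that $v$ and $a\in N$ span a plane of signature $(1,1)$, that $0\le(a,v)\le2m$, and that $(a,v-a)\le2$. Then, for $b=a$ or $b=v-a$,
\[\big(b^2,(b,v)\big)\in\{(-2,0),\ (0,1),\ (0,2)\}.\]
If moreover $(a,v-a)\le1$, or $\langle v,a\rangle$ is unimodular, then $b$ is a Hilbert--Chow vector.
\end{lem}

\begin{proof}
Choose $b$ so that $k=(b,v)\le m$. The hypotheses give
\[k-2\le b^2<k^2/2m\le k/2.\]
Thus $k\le3$, and the list follows since $b^2$ is even. In the three cases, $(a,v-a)$ equals $2,1,2$ and the discriminant of $\langle v,a\rangle$ equals $-4m,-1,-4$.
\end{proof}

\subsection{From a birational map to a vector}

By \cite{Bea} we have $\HH^2(X^{[n]},\bbZ)=\HH^2(X,\bbZ)\oplus\bbZ\delta$. Here the first summand is embedded by the universal subscheme, and $\delta=-c_1(\cO_X^{[n]})$ is half of the exceptional divisor and has square $-2m$. We identify this lattice with $v^\perp\subset\HH^*(X,\bbZ)$ by $\delta\mapsto(1,0,m)$. A birational map between Hilbert schemes of K3 surfaces induces a Hodge isometry on $\HH^2$ \cite[Lemma 2.6]{Huy99}.

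The tangent space at $\zeta\in X^{[n]}$ is $\Ext^1(I_\zeta,I_\zeta)$, and the symplectic form is the Yoneda pairing \cite{Muk84}. For a smooth curve $C\subset X^{[n]}$, we write $T_C^\perp\subset T_{X^{[n]}}|_C$ for the symplectic orthogonal of its tangent bundle.

\begin{lem}\label{lem:curve}
Let $C\subset X^{[n]}$ be a smooth rational curve such that $T_C^\perp/T_C$ is a trivial bundle. Then there is $a\in N$ with $(x,a)=-x\cdot C$ for all $x\in v^\perp$, and
\[0\le(a,v)\le2m,\qquad(a,v-a)\le2.\]
\end{lem}

\begin{proof}
Let $\cZ\subset X\times C$ be the universal subscheme and let $\cF=I_\cZ\otimes\cO_C(j)$. By Grothendieck--Riemann--Roch,
\[\ch(\cF)\sqrt{\td_X}=v+a\cdot[\mathrm{pt}_C],\qquad a=(0,-\mathrm{pr}_{X*}[\cZ],\,\delta\cdot C)+jv.\]
So $(x,a)=-x\cdot C$ on $v^\perp$, and we choose $j$ so that $0\le(a,v)\le2m$.

On $C\times C$, consider the relative $R\Hom$ complex $\cR$ with fibres $R\Hom_X(\cF_c,\cF_{c'})$. If $x_1,x_2$ are the point classes of the two factors, then
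\begin{equation}\label{eq:ch}
\ch(\cR)=-(v-ax_1,\,v+ax_2).
\end{equation}
Off the diagonal $\Delta$, only $\Ext^1$ is non-zero. Along $\Delta$, the three $\Ext$ groups have constant dimensions $1,2n,1$. So near a point of $\Delta$, with local equation $z$, we can represent $\cR$ by a complex
\[\cO\xrightarrow{\ z\iota\ }\cO^{2n}\xrightarrow{\ z\rho\ }\cO.\]
The values of $\iota$ and $\rho$ at $(c,c)$ are the connecting maps obtained by applying $\Ext^*(\cF_c,-)$ to the first order deformation of $\cF_c$ along $C$. That is, they are Yoneda products with a non-zero tangent vector of $C$. Hence, along $\Delta$, the map $\iota$ has image $T_C$ and the map $\rho$ has kernel $T_C^\perp$.

It follows that $\cH^0(\cR)=0$, and that locally $\cH^1(\cR)=\ker\rho/z\im\iota$ and $\cH^2(\cR)=\cO/z$. In particular $\cV=\cH^1(\cR)/\text{torsion}$ is a vector bundle. The base change maps identify $\cH^2(\cR)$ with $\cO_\Delta$, the restriction $\cH^1(\cR)|_\Delta$ with $T_C^\perp$, and the torsion with $T_C$. Thus $\cV|_\Delta=T_C^\perp/T_C$ is trivial. Since $\deg T_C=2$, equation \eqref{eq:ch} gives
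\[\chi(\cV(0,-1))=-\chi(\cR(0,-1))-2=(a,v-a)-2.\]

A bundle on $C\times C$ whose restriction to $\Delta$ is a sum of negative line bundles has no non-zero section: as $\Delta^2>0$, a section vanishes to every order along $\Delta$. This applies to $\cV(0,-1)$ and to its Serre dual $\cV^\vee(-2,-1)$. Hence $\chi(\cV(0,-1))=-h^1(\cV(0,-1))\le0$.
\end{proof}

\begin{prop}\label{prop:onlyif}
If $Y$ is a K3 surface and $f\colon Y^{[n]}\dashrightarrow X^{[n]}$ is birational, then $Y\simeq M_X(w)$ for a Hilbert--Chow vector $w$.
\end{prop}

\begin{proof}
The map $f$ matches the symplectic forms, suitably scaled. So it is \'etale, and hence an open immersion, wherever it is regular.

Let $E\subset Y^{[n]}$ be the locally closed hypersurface of subschemes supported at exactly $n-1$ points. It is a $\bbP^1$-bundle over a smooth variety $S$ of dimension $2n-2$. For a fibre $C$, the bundle $T_E|_C/T_C$ is trivial and $T_C$ is positive, so the symplectic pairing between them vanishes. Thus $T_C^\perp=T_E|_C$, and $T_C^\perp/T_C$ is trivial.

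We claim that $f$ is regular along a general fibre. Let $\Gamma$ be the normalised graph of $f$, with projections $\pi_Y$ and $\pi_X$. As $Y^{[n]}$ is smooth, the indeterminacy locus is the union of the images of the $\pi_Y$-exceptional prime divisors. Suppose that one such image $\pi_Y(D)$ meets the general fibre. Then it has dimension $2n-2$ and is generically transverse to the fibres in $E$, so the symplectic form is generically non-degenerate on it. The pullback of this form to $D$ therefore has a one-dimensional kernel at a general point. Now $\pi_X$ also contracts $D$, because the common pullback of the volume forms vanishes along $D$. So the differentials of both $\pi_Y|_D$ and $\pi_X|_D$ kill that kernel. This contradicts the finiteness of $(\pi_Y,\pi_X)$ and proves the claim.

Apply Lemma \ref{lem:curve} to $f(C)$ for a general fibre $C$, and use $f^*$ to write $v^\perp=\HH^2(Y,\bbZ)\oplus\bbZ\delta_Y$. Since $\HH^2(Y,\bbZ)\cdot C=0$ and $\delta_Y\cdot C=-1$, the vector $a$ lies in $L=\HH^2(Y,\bbZ)^\perp\subset\HH^*(X,\bbZ)$ and satisfies $(a,\delta_Y)=1$. The lattice $L$ is unimodular of signature $(1,1)$. For $x\in L$, the vector $x-(x,\delta_Y)a$ is orthogonal to $\delta_Y$ and so lies in $\bbZ v$. Hence $L=\langle v,a\rangle$. By Lemma \ref{lem:num} we have $L=\langle v,w\rangle$ for a Hilbert--Chow vector $w$, and \eqref{eq:H2} gives $Y\simeq M_X(w)$.
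\end{proof}

\subsection{From a vector to a birational map}

Call $A\in\D(X)$ \emph{simple} if $\Hom(A,A)=\bbC$ and $\Ext^{<0}(A,A)=0$. If $A$ has Mukai vector $a$, then $\dim\Ext^1(A,A)=a^2+2$. Simple objects form an algebraic space, locally of finite type, with tangent spaces $\Ext^1(A,A)$ \cite{Ina,Lie}.

We also need Mumford's theorem \cite{Mum}, \cite[Chapter 10]{Voi03}. A family of zero-cycles on $X$ over a smooth base induces a two-form on the base, compatibly with sums and base change, and this form is zero if all the cycles vanish in $\mathrm{CH}_0(X)_\bbQ$. For the universal cycle over $X^{[n]}$ it is the symplectic form.

\begin{lem}\label{lem:mumford}
Let $\zeta\in X^{[n]}$ be very general. If $A_1,\dots,A_l$ are simple objects with $\sum\ch_2(A_i)=[\zeta]$ in $\mathrm{CH}_0(X)_\bbQ$, then $\sum\dim\Ext^1(A_i,A_i)\ge2n$.
\end{lem}

\begin{proof}
The surface $X$ is defined over a countable algebraically closed field, over which there are only countably many complexes. So countably many \'etale charts cover the space of simple objects. The tuples $(A_i)$ violating the inequality therefore lie in countably many families over smooth varieties $B$ with $\dim B<2n$. For each family, the locus in $X^{[n]}\times B$ where $[\zeta]=\sum\ch_2(A_i)$ is a countable union of subvarieties \cite[Chapter 10]{Voi03}. On the smooth part of each of them, Mumford's theorem shows that the pullback of the symplectic form of $X^{[n]}$ comes from $B$, and so has rank less than $2n$. Hence none of them dominates $X^{[n]}$.
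\end{proof}

Let $\bbH$ be the hyperbolic plane of negative lines in $N_\bbR$, viewed as one sheet of $\{e^2=-1\}$. Integral vectors of a fixed negative square span a closed discrete subset of $\bbH$. Let $\bbH_0$ be the complement of this subset for square $-2$. We use the following facts about stability conditions $\sigma=(Z,\cP)$.

\begin{enumerate}
\item[(S1)] The distinguished component $\Stab^\dagger(X)$ is a Galois cover of its space of central charges, and the deck transformations are autoequivalences acting trivially on cohomology \cite[Theorem 1.1]{Bri}. The map $Z\mapsto\ker Z$ makes that space a principal $\mathrm{GL}_2^+(\bbR)$-bundle over $\bbH_0$. The distinguished components are respected by shifts, by twists by line bundles, and by the equivalences $\D(M_X(w))\simeq\D(X)$ \cite[Appendix]{Har}.
\item[(S2)] For a fixed object $F$, stability is open and semistability is closed in $\sigma$. If $F\in\cP(\phi)$, then its stable factors for all $\sigma'$ near $\sigma$ also lie in $\cP(\phi)$. This follows from the local finiteness of walls \cite[\S9]{Bri}, as these factors have bounded mass.
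\item[(S3)] For $\omega\in\bbQ_{>0}H$ with $c=\omega^2/2>1$, there is $\sigma_X\in\Stab^\dagger(X)$ with
\[Z(r,D,x)=rc-x+i\,D\cdot\omega.\]
Its category $\cP(1)$ consists of the complexes in degrees $-1,0$ whose $\cH^0$ has finite length and whose $\cH^{-1}$ is torsion-free and slope semistable of degree zero. The skyscraper sheaves are stable \cite[\S\S6--7]{Bri}.
\end{enumerate}

Put $\bbD=R\mathcal Hom(-,\cO_X)[2]$. An object $G\in\cP(1)$ of class $-v$ is an iterated extension of $\cO_X[1]$ and skyscraper sheaves. These are fixed by $\bbD$, so $\bbD G$ is again an object of $\cP(1)$ of class $-v$. Looking at $\cH^0$, and then dualising, we find:
\begin{equation}\label{eq:ideal}
\begin{aligned}
\Hom(G,\cO_x)=0\text{ for all }x\ &\iff\ G\simeq I_\zeta[1]\text{ for some }\zeta\in X^{[n]},\\
\Hom(\cO_x,G)=0\text{ for all }x\ &\iff\ \bbD G\simeq I_\zeta[1]\text{ for some }\zeta\in X^{[n]}.
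\end{aligned}
\end{equation}

\begin{prop}\label{prop:if}
If $w$ is a Hilbert--Chow vector and $Y=M_X(w)$, then $X^{[n]}$ and $Y^{[n]}$ are birational.
\end{prop}

\begin{proof}
Let $\Phi\colon\D(Y)\to\D(X)$ be given by a universal sheaf, shifted so that the induced Hodge isometry sends $w_0$ to $w$. The preimage of $v$ has rank one and square $2m$. After twisting by a line bundle on $Y$, we may therefore assume that $\Phi$ also sends $v$ to $v$.

\smallskip\noindent\emph{The path.}
A point $e\in\bbH$ is determined by the number $\eta=(v,e)$ and the negative line $\theta$ spanned by the projection of $e$ to $v^\perp$. These coordinates identify $\bbH$ with $\bbR^2$. The \emph{wall} of a Hilbert--Chow vector $w$ is $\bbH\cap\langle v,w\rangle_\bbR$, which is the coordinate line $\theta=\bbR(v-2mw)$. As $(v-2mw)^2=-2m$, the walls form a locally finite family of parallel lines.

By \eqref{eq:H2}, the surface $M_X(w)$ depends only on the wall of $w$, and $\Phi$ matches the walls for $Y$ and their surfaces with those for $X$. By induction on the number of intervening walls, we may thus assume that the walls of $w_0$ and $w$ are distinct and adjacent.

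Consider the strip $\eta^2<1/(2m+4)$. Take $\sigma_X$ and $\sigma_Y$ as in (S3), each with $c$ slightly larger than $m$. Their kernels are spanned by $(1,0,c)$. So the kernels of $\sigma_X$ and $\Phi(\sigma_Y)$ lie in the strip, on the walls of $w_0$ and $w$ respectively. Join them by a path $e_u\in\bbH_0$, for $0\le u\le1$, which stays in the strip and meets no wall for $0<u<1$. By (S1), it lifts to a path $\sigma_u=(Z_u,\cP_u)$ which starts at $\sigma_X$ and ends with the central charge of $\Phi(\sigma_Y)$. Composing $\Phi$ with a deck transformation, we may assume that $\sigma_1=\Phi(\sigma_Y)$.

\smallskip\noindent\emph{The start.}
Fix $\zeta$ as in Lemma \ref{lem:mumford}. For small $u>0$, the phases near $1$ of $Z_u(\cO_x)$ and $Z_u(-v)$ are different, since $e_u$ is off the wall of $w_0$. Put $F=I_\zeta[1]$ if the first is smaller, and $F=\bbD(I_\zeta[1])$ otherwise. In an exact sequence $0\to A\to F\to B\to0$ of non-zero objects of $\cP_0(1)$, one of $A$ and $B$ has rank zero and so is a sheaf of finite length. By \eqref{eq:ideal}, it is $A$ in the first case and $B$ in the second. Either way, $Z_u(A)$ has smaller phase than $Z_u(F)$. By (S2), $F$ is $\sigma_u$-stable for small $u>0$.

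\smallskip\noindent\emph{The middle.}
We claim that $F$ is stable for all $0<u<1$. If not, it is strictly semistable for some such $u$. Let its Jordan--H\"older factors, which are simple, have classes $-a_1,\dots,-a_l$. Then $\sum a_i=v$ and $\ch_2(F)=[\zeta]$, so Lemma \ref{lem:mumford} gives
\[\sum(a_i^2+2)\ge2n=2+\sum(a_i,v).\]
Hence some $a=a_i$ has $(a,v-a)\le1$. All the factors have the same phase, so $a=\lambda v+\mu e_u$ with $0<\lambda<1$. Here $\mu\ne0$ because $v$ is primitive. From $a^2\ge-2$ and the width of the strip we get
\[(2m+4)(\mu\eta)^2\le\mu^2<2m+2+2|\mu\eta|,\]
so that $|\mu\eta|<1$. The integer $(a,v)=2m\lambda+\mu\eta$ therefore lies between $0$ and $2m$. The plane spanned by $v$ and $a$ contains $e_u$, so it has signature $(1,1)$. By Lemma \ref{lem:num} it contains a Hilbert--Chow vector. Thus $e_u$ lies on a wall, a contradiction.

\smallskip\noindent\emph{The end.}
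By (S2), $F$ is $\sigma_1$-semistable. So an even shift $G$ of $\Phi^{-1}(F)$ is $\sigma_Y$-semistable of phase $1$ and class $-v$. Suppose that there were non-zero maps $\cO_y\to G$ and $G\to\cO_{y'}$. For $u<1$ close to $1$, all three objects are stable for $\Phi^{-1}(\sigma_u)$, and so their phases would increase strictly. This is impossible, as $\cO_y$ and $\cO_{y'}$ have the same phase. By \eqref{eq:ideal}, either $G$ or $\bbD G$ is a shifted ideal sheaf.

We have found a functor $\Psi$, composed of $\Phi^{-1}$, shifts and dualities, which takes $I_\zeta$ to the ideal sheaf of a point of $Y^{[n]}$. Apply $\Psi$ to the universal ideal sheaf. Being a torsion-free sheaf is an open condition in a family of complexes, so we obtain a morphism from a Zariski neighbourhood of $\zeta$ to $Y^{[n]}$. It is injective because $\Psi$ is an equivalence or an anti-equivalence. Both Hilbert schemes have dimension $2n$, so it is birational.
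\end{proof}

\begin{rmk}
Proposition \ref{prop:onlyif} assumes nothing about the K3 surface $Y$. So Theorem \ref{thm:main} holds for every K3 surface $Y$, and either side of it implies that $\D(X)\simeq\D(Y)$.
\end{rmk}

\end{document}
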